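\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\Kb{\overline{K}}
\def\kb{\overline{k}}
\def\Ob{\overline{\O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\sh}{\mathrm{sh}}
\numberwithin{equation}{section}

\begin{document}

\title[Weight spectral sequences with torsion coefficients]{Non-degeneration of weight spectral sequences with torsion coefficients}
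\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weight spectral sequence of a proper strictly semistable scheme degenerates at $E_2$ with $\Q_\ell$-coefficients, and also with $\F_\ell$-coefficients if finitely many primes $\ell$ are excluded. We determine how late it can degenerate at the excluded primes. In relative dimension $d$, the shape of the spectral sequence forces degeneration at $E_{2d}$. We show that this bound is attained by a projective scheme for every $d\geq 2$ and every $\ell$ different from the residue characteristic, in equal and in mixed characteristic. We also show that degeneration at $E_2$ fails with $\Z_\ell$-coefficients. The last differential is detected by residues along valuations of higher rank, which survive alterations of degree prime to $\ell$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Section:Introduction}

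Let $K$ be a complete discretely valued field with ring of integers $\O$ and perfect residue field $k$. Let $p$ be the characteristic exponent of $k$, so that $p=1$ if $k$ has characteristic zero. We fix an algebraic closure $\Kb$, with valuation ring $\Ob$ and residue field $\kb$. This paper concerns the \'etale cohomology with torsion coefficients of semistable schemes over $\O$.

\subsection{Main results}

Let $\cX$ be a proper strictly semistable scheme over $\O$ of relative dimension $d\geq 1$. We write $X$ and $Y$ for its geometric generic and special fibers, and $Y^{(i)}$ for the disjoint union of the intersections of $i+1$ distinct components of $Y$. Let $\Lambda$ be one of the rings $\Z/n\Z$, $\Z_\ell$, $\Q_\ell$, with $n$ and $\ell$ invertible in $\O$. Rapoport and Zink \cite{RZ} constructed the \textit{weight spectral sequence}
\begin{equation}\label{equation:wss}
E_1^{a,b}=\bigoplus_{i\geq \max(0,-a)}H^{b-2i}(Y^{(a+2i)},\Lambda(-i))\Rightarrow H^{a+b}(X,\Lambda),
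\end{equation}
the \'etale counterpart of a spectral sequence of Steenbrink \cite{Steenbrink}. The following is known about its degeneration.

\begin{thm}[Rapoport--Zink \cite{RZ}, Nakayama \cite{Nakayama}, K.~Ito \cite{Ito}]\label{Theorem:known}\
\begin{enumerate}
\item For $\Lambda=\Q_\ell$, the spectral sequence (\ref{equation:wss}) degenerates at $E_2$.
\item For $\Lambda=\F_\ell$ and for $\Lambda=\Z_\ell$, it degenerates at $E_2$ if $\ell$ lies outside a finite set depending on $\cX$.
\end{enumerate}
\end{thm}

Part (1) is due to Rapoport and Zink for finite residue fields and to Nakayama in general. Part (2) is due to Ito. The proofs compare eigenvalues of Frobenius of different weights, and they give no information at a prime modulo which such eigenvalues are congruent. This leaves the question whether (2) holds for every $\ell$ and, if not, on which page the spectral sequence degenerates.

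The positions of the nonzero terms of (\ref{equation:wss}) show that $d_r=0$ for $r\geq 2d$; see Lemma \ref{Lemma:shape}. In particular there are no exceptional primes for curves. We prove that this trivial bound is optimal in every dimension and for every prime.

\begin{thm}\label{Theorem:main}
Let $d\geq 2$, and let $n\geq 2$ be an integer invertible in $\O$. After replacing $K$ by a finite extension, there exists a projective strictly semistable scheme over $\O$ of relative dimension $d$, with geometrically connected fibers, having the following property. For every nonzero quotient ring $\Lambda$ of $\Z/n\Z$, the image of the differential
\[
d_{2d-1}\colon E_{2d-1}^{1-d,\,2d-2}\to E_{2d-1}^{d,\,0}
\]
of (\ref{equation:wss}) contains a submodule isomorphic to $\Lambda$.

In particular, for every prime $\ell$ dividing $n$, the weight spectral sequence with $\F_\ell$-coefficients degenerates at $E_{2d}$ and not at $E_{2d-1}$.
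\end{thm}

Thus the exceptional set in Theorem \ref{Theorem:known} (2) can contain any given finite set of primes invertible in $\O$, already for surfaces. The same is true with integral coefficients.

\begin{thm}\label{Theorem:integral}
Let $d$ and $n$ be as in Theorem \ref{Theorem:main}. After replacing $K$ by a finite extension, there exists a projective strictly semistable scheme over $\O$ of relative dimension $d$, with geometrically connected fibers, such that, for every prime $\ell$ dividing $n$, the weight spectral sequence with $\Z_\ell$-coefficients does not degenerate at $E_2$.
\end{thm}

We do not determine the optimal page for $\Z_\ell$-coefficients.

\begin{rem}\label{Remark:dual complex}
The term $E_2^{i,0}$ is the cohomology group $H^i(\Delta(Y),\Lambda)$ of the dual complex of $Y$. With $\Q_\ell$-coefficients, it injects into $H^i(X,\Q_\ell)$ by Theorem \ref{Theorem:known} (1); see \cite{Berkovich} for the corresponding statement about the topology of the analytification of $X$. Theorem \ref{Theorem:main} shows that this injectivity can fail with $\F_\ell$-coefficients in any degree $i\geq 2$.
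\end{rem}

\begin{rem}\label{Remark:earlier}
Gillet and Soul\'e \cite{GS} attached a weight spectral sequence with arbitrary coefficients to a singular or open complex variety, and found that it need not degenerate at $E_2$. For the crystalline weight spectral sequence and its versions modulo $p^m$, see Nakkajima \cite{Nakkajima}. We know of no earlier example for the spectral sequence (\ref{equation:wss}) of a projective semistable scheme.
\end{rem}

\subsection{Residues and completely split divisors}\label{Subsection:sketch}

We put $w:=d-1$. Suppose that a class $u\in H^{w+1}(Y,\Lambda)$ becomes zero on $X$. Then it lifts to a class with supports in $Y$, and each lift has \textit{residues} in the degree $w$ Galois cohomology of strictly Henselian valued fields; see Definition \ref{Definition:residue}. If $u$ comes from the dual complex and every lift has a nonzero residue, then $u$ can be killed only by the last differential.

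\textit{Sketch of the proof of Theorem \ref{Theorem:main}.}
We start from an abelian scheme of relative dimension $w$ with special fiber $A$. We write a generator of $H^{2w}(A,\Lambda)$ as $u\cup v$, where $u$ is a product of $w+1$ classes of degree one and $v$ is a product of $w-1$ such classes. There are four steps.
\begin{itemize}
\item We find an ample divisor $D\subset A$ such that $H^1(A,\Lambda)$ dies at every point of $D$. A reciprocity law then shows that every lift of $u$ to a class with supports in $D$ has a nonzero residue.
\item We take a cyclic covering of degree $n$ whose branch divisor is smooth on the generic fiber and specializes to $nD$. The class $u$ dies on its generic fiber. Its special fiber contains a copy of $A$, so the residues of $u$ are still there.
\item We pass to a hypersurface in the product of this covering with $\P^2$, chosen so that $H^1(A,\Lambda)$ dies at every point of the special fiber. It has relative dimension $w+1$.
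\item We make the hypersurface semistable by an alteration of degree a power of $p$. Now $u$ comes from the dual complex, and a trace argument shows that its residues have survived. \qed
\end{itemize}

The ingredients have antecedents. Coverings which split at every point appear in the class field theory of S.~Saito \cite{SSaito}, and reciprocity laws for residues along flags go back to Parshin and Kato. Our divisors are obtained by a dimension count which bounds local degrees in terms of the dimension alone. Bounds of this type are used for a different purpose by Perry and Schreieder \cite{PS}.

\subsection{Organization of the paper}

Section \ref{Section:wss} recalls the construction of (\ref{equation:wss}) and gives a criterion for the last differential to be nonzero. Section \ref{Section:residues} introduces residues and describes their behavior under smooth morphisms, alterations, and restriction to a component of the special fiber. The divisors and the reciprocity law are the subject of Section \ref{Section:divisors}. Theorem \ref{Theorem:main} and Theorem \ref{Theorem:integral} are proved in Section \ref{Section:proofs}.

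\section{Weight spectral sequences}\label{Section:wss}

This section reduces Theorem \ref{Theorem:main} to a statement about classes with supports in the special fiber. From now on, $n\geq 2$ is invertible in $\O$, and $\Lambda$ is a nonzero quotient of $\Z/n\Z$ unless we say otherwise. We fix roots of unity and omit Tate twists. For a scheme $\cX$ over $\O$, we put $\overline{\cX}:=\cX\otimes_\O\Ob$. If $\cX$ is proper with geometric special fiber $Y$, we identify $H^*(\overline{\cX},\Lambda)$ with $H^*(Y,\Lambda)$ by the proper base change theorem.

\subsection{Dual complexes}

Let $Y$ be a proper strict normal crossing variety over $\kb$ of pure dimension $e$, and order its components. We write $\Lambda_{Y^{(i)}}$ for the direct image on $Y$ of the constant sheaf on $Y^{(i)}$. The sheaf $\Lambda_Y$ has the resolution
\begin{equation}\label{equation:resolution}
\Lambda_{Y^{(0)}}\to\Lambda_{Y^{(1)}}\to\cdots\to\Lambda_{Y^{(e)}}.
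\end{equation}
Its complex of global sections is the cochain complex of the dual complex $\Delta(Y)$. Hence there is a natural map
\[
\kappa\colon H^*(\Delta(Y),\Lambda)\to H^*(Y,\Lambda).
\]
In degree $e$, it is induced by the morphism $\varepsilon\colon\Lambda_{Y^{(e)}}\to\Lambda_Y[e]$ given by the last term of (\ref{equation:resolution}).

\begin{lem}\label{Lemma:topological}
Let $a_1,\dots,a_e\in H^1(Y,\Lambda)$ be classes which vanish at every generic point of $Y$. Then $a_1\cup\cdots\cup a_e=\varepsilon(c)$ for some $c\in H^0(Y^{(e)},\Lambda)$.
\end{lem}

\begin{proof}
The components of $Y$ are normal, so $a_i$ vanishes on $Y^{(0)}$. The spectral sequence of (\ref{equation:resolution}) gives an exact sequence
\[
0\to H^1(\Delta(Y),\Lambda)\overset{\kappa}{\to}H^1(Y,\Lambda)\to H^1(Y^{(0)},\Lambda).
\]
Therefore $a_i$ lies in the image of $\kappa$. With the Alexander--Whitney product, (\ref{equation:resolution}) is a sheaf of differential graded algebras resolving $\Lambda_Y$. So $\kappa$ is a ring homomorphism, and the product lies in its image as well.
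\end{proof}

\subsection{The monodromy filtration}

Let $\cX$, $X$, $Y$, and $d$ be as in Section \ref{Section:Introduction}. The complex of nearby cycles $\Psi:=R\Psi\Lambda$ on $Y$ is a perverse sheaf up to the shift by $d$, and we form kernels and images in the corresponding abelian category. Let $\nu$ be the endomorphism $\sigma-1$ of $\Psi$, where $\sigma$ is a topological generator of the tame inertia group. We put
\[
F_i:=\Ker\nu^{i+1},\qquad G^j:=\Img\nu^j,\qquad M_r:=\sum_{i-j=r}F_i\cap G^j.
\]

\begin{thm}[Rapoport--Zink, T.~Saito]\label{Theorem:filtration}\
\begin{enumerate}
\item We have $F_i=\tau_{\leq i}\Psi$. In particular $F_0=\Lambda_Y$.
\item We have $\Gr^j_G\Gr^F_i\Psi\cong\Lambda_{Y^{(i+j)}}[-i-j]$ for $i,j\geq 0$.
\item The filtration induced by $G$ on $F_0$ is the naive filtration of (\ref{equation:resolution}).
\item The spectral sequence (\ref{equation:wss}) is that of the filtration $M$, so that $E_1^{a,b}=H^{a+b}(Y,\Gr^M_{-a}\Psi)$.
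\end{enumerate}
The same assertions hold for $\Lambda=\Z_\ell$.
\end{thm}

\begin{proof}
See \cite[Section 2]{Saito03}. For a quotient of $\Z/n\Z$, one takes the direct sum of the primary components.
\end{proof}

It follows that $E_2^{i,0}=H^i(\Delta(Y),\Lambda)$, and that the edge map $E_2^{i,0}\to H^i(X,\Lambda)$ is $\kappa$ followed by restriction from $\overline{\cX}$ to $X$.

\begin{lem}\label{Lemma:shape}
In (\ref{equation:wss}) we have $d_r=0$ for $r\geq 2d$.
\end{lem}

\begin{proof}
Put $j:=a+i\geq 0$. The summand of $E_1^{a,b}$ with index $i$ vanishes unless $0\leq b-2i\leq 2(d-i-j)$, that is, unless $2j\leq b+2a\leq 2d-2i$. So $0\leq b+2a\leq 2d$ for every nonzero term. The differential $d_r$ increases $b+2a$ by $r+1$.
\end{proof}

\subsection{A criterion for non-degeneration}

Let $T$ be a scheme, $Z\subset T$ a closed subset, and $w\geq 1$ an integer.

\begin{defn}\label{Definition:lift}
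A \textit{lift} of $u\in H^{w+1}(T,\Lambda)$ to $Z$ is a class $x\in H^{w+1}_Z(T,\Lambda)$ with image $u$.

Let $S$ be a strictly local scheme over $T$, and let $S_Z$ be the inverse image of $Z$. Since $w\geq 1$, the boundary map $H^w(S\setminus S_Z,\Lambda)\to H^{w+1}_{S_Z}(S,\Lambda)$ is bijective. We denote by
\[
x_S\in H^w(S\setminus S_Z,\Lambda)
\]
the class corresponding to the pull-back of $x$. We call $x$ \textit{locally trivial} if $x_S=0$ for all such $S$. It is enough to check this for the strict localizations of $T$.
\end{defn}

A lift exists if and only if $u$ vanishes on $T\setminus Z$. Two lifts differ by the boundary $\partial y$ of a class $y\in H^w(T\setminus Z,\Lambda)$, and $(\partial y)_S$ is the pull-back of $y$. When $T$ is a scheme over $\Ob$ and $Z$ is not specified, $Z$ is the special fiber.

\begin{prop}\label{Proposition:criterion}
Let $\cX$ be proper and strictly semistable of relative dimension $d\geq 2$. Let $c\in E_1^{d,0}=H^0(Y^{(d)},\Lambda)$, and put $u:=\varepsilon(c)\in H^d(\overline{\cX},\Lambda)$. Let $[c]$ be the class of $c$ in $E_{2d-1}^{d,0}$.
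\begin{enumerate}
\item If $u$ vanishes on $X$, then $[c]$ lies in the image of $d_{2d-1}$.
\item If $[c]=0$, then $u$ has a locally trivial lift.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The class of $c$ in $E_\infty^{d,0}\subset H^d(X,\Lambda)$ is zero, and $E_\infty=E_{2d}$ by Lemma \ref{Lemma:shape}.

(2) We have $M_{-d-1}=0$, and hence $E_1^{d,0}=H^d(Y,M_{-d})$. The class of $c$ in $E_r^{d,0}$ is zero if and only if $c$ maps to zero in $H^d(Y,M_{-d+r-1})$. Since $M_{-d}\subset F_0\subset F_{d-2}\subset M_{d-2}$, the assumption means that $u$ maps to zero in $H^d(Y,M_{d-2})$.

The graded pieces $\Gr^j_G\Gr^F_i\Psi$ which occur in $M_{d-2}/F_{d-2}$ satisfy
\[
i\geq d-1,\qquad i-j\leq d-2,\qquad i+j\leq d.
\]
The only solution is $(i,j)=(d-1,1)$. Thus $M_{d-2}/F_{d-2}\cong\Lambda_{Y^{(d)}}[-d]$ has no cohomology in degree $d-1$. Consequently $u$ already maps to zero in
\[
H^d(Y,F_{d-2})=H^d(Y,\tau_{\leq d-2}\Psi).
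\]
Let $\Phi:=\tau_{\geq 1}\Psi$ be the complex of vanishing cycles. We have shown that $u$ is the boundary of an element of $H^{d-1}(Y,\tau_{\leq d-2}\Phi)$. The image $x$ of this element in
\[
H^{d-1}(Y,\Phi)\cong H^d_Y(\overline{\cX},\Lambda)
\]
is a lift of $u$. For the strict localization $S$ of $\overline{\cX}$ at a geometric point of $Y$, the class $x_S$ is the germ of $x$ in the stalk of $\mathcal H^{d-1}(\Phi)$. It is zero because $x$ comes from $\tau_{\leq d-2}\Phi$.
\end{proof}

\section{Residues and alterations}\label{Section:residues}

In this section we replace local triviality by a weaker condition which is compatible with traces. We keep the integer $w\geq 1$.

\subsection{Residues along valuations}

\begin{defn}\label{Definition:residue}
Let $T$ be an integral scheme and $Z\neq T$ a closed subset. A \textit{test ring} for $T$ is a strictly Henselian valuation ring $V$ together with a dominant morphism $\Spec V\to T$. Its \textit{center} is the image of the closed point. The \textit{residue}
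\[
\res_V(x)\in H^w(\Frac V,\Lambda)
\]
of $x\in H^{w+1}_Z(T,\Lambda)$ is the restriction of $x_{\Spec V}$ to the generic point.
\end{defn}

Residues commute with extensions of test rings, and all residues of a locally trivial class are zero.

We will use two standard facts. First, the strict Henselization of a valuation ring is a valuation ring with the same value group. Second, the local ring of a smooth scheme over a valuation ring $V$ at a generic point of the closed fiber is a valuation ring with the same value group as $V$. Indeed, this local ring is essentially \'etale over a Gauss extension of $V$.

\begin{lem}\label{Lemma:smooth}
Let $f\colon T'\to T$ be a dominant morphism of finite presentation between integral $\Ob$-schemes, and let $x\in H^{w+1}_Z(T,\Lambda)$. Assume that all residues of $f^*x$ vanish. If $f$ is smooth at some point above $t\in T$, then $\res_V(x)=0$ for every test ring $V$ with center $t$.
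\end{lem}

\begin{proof}
The scheme $T'\times_T\Spec V$ is smooth over $V$ at some generic point of its closed fiber. Let $V'$ be its strict local ring at this point. It is a valuation ring with the same value group as $V$, so $\Frac V'=V'\otimes_V\Frac V$. The generic point of $\Spec V'$ maps to a generic point of $T'\times_T\Spec\Frac V$, and hence to the generic point of $T'$. Thus $V'$ is a test ring for $T'$. By the smooth base change theorem, the map
\[
H^w(\Frac V,\Lambda)\to H^w(V'\otimes_V\Frac V,\Lambda)
\]
is bijective. It sends $\res_V(x)$ to $\res_{V'}(f^*x)=0$.
\end{proof}

\subsection{Alterations}

We need Temkin's refinement of the alteration theorems of de Jong and Gabber; see \cite[Expos\'e X]{ILO} for Gabber's theorem.

\begin{thm}[Temkin \cite{Temkin}]\label{Theorem:alteration}\
\begin{enumerate}
\item Let $A$ be an integral projective variety over $\kb$ and $D\neq A$ a closed subset. There exists an alteration $g\colon A'\to A$ of degree a power of $p$ such that $A'$ is smooth, projective and connected, and $g^{-1}(D)$ is a strict normal crossing divisor.
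\item Let $\cX$ be a flat projective scheme over $\O$ with smooth and geometrically connected generic fiber. After replacing $K$ by a finite extension, there exists an alteration $f\colon\cX'\to\cX$ of degree a power of $p$ such that $\cX'$ is projective and strictly semistable over $\O$, with geometrically connected fibers.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), see \cite[Theorem 1.2.5]{Temkin}. For (2), we first apply \cite[Theorem 1.2.9]{Temkin}. After a finite extension of $K$, it gives a projective integral alteration of degree a power of $p$ which is regular, and is log smooth over $\O$ with respect to a strict normal crossing divisor containing the special fiber. The geometric components of its generic fiber are conjugate, so each has degree a power of $p$ over $X$. After a further finite extension, over which we may assume that these components are defined, the normalized base change has a projective log blow-up which is strictly semistable. This is the combinatorial semistable reduction theorem of \cite{KKMS}; see \cite[Theorem 1.8]{Saito04}. We take a connected component.
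\end{proof}

\begin{lem}\label{Lemma:trace}
Let $f\colon\cX'\to\cX$ be an alteration of degree $\delta$ between flat proper $\O$-schemes whose geometric generic fibers $X'$ and $X$ are smooth and connected. Let $u\in H^{w+1}(\overline{\cX},\Lambda)$ be a class which vanishes on $X$. If $f^*u$ has a locally trivial lift, then $\delta u$ has a lift all of whose residues vanish.
\end{lem}

\begin{proof}
Choose a lift $x_0$ of $u$. The given lift of $f^*u$ has the form $x'=f^*x_0+\partial y$ with $y\in H^w(X',\Lambda)$. Let $f_*y\in H^w(X,\Lambda)$ be the Gysin image of $y$. Then
\[
x:=\delta x_0+\partial f_*y
\]
is a lift of $\delta u$.

Let $V$ be a test ring for $\overline{\cX}$ with fraction field $F$, and write $X'\times_X\Spec F=\Spec R$. The $F$-algebra $R$ is finite of degree $\delta$. Let $F'$ be a residue field of $R$. The valuation ring of $F'$ above $V$ is strictly Henselian, and it is a test ring for $\overline{\cX'}$ because $f$ is proper. The residue of $x'$ at this ring is zero. As this holds for every $F'$, we obtain
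\[
y\vert_{R}=-\res_V(x_0)\vert_{R}\quad\text{in } H^w(\Spec R,\Lambda).
\]
Over the dense open subset of $X$ where $f$ is finite and flat, the Gysin map is given by the trace, and the trace commutes with base change \cite[Expos\'e XVII, 6.2]{SGA4}. Taking traces, we get $(f_*y)\vert_F=-\delta\res_V(x_0)$. Hence $\res_V(x)=0$.
\end{proof}

\subsection{Restriction to a component of the special fiber}

\begin{lem}\label{Lemma:component}
Let $\cW$ be a flat proper $\O$-scheme whose geometric generic fiber $W$ is smooth and connected. Let $A$ be an irreducible component of the geometric special fiber, with its reduced structure. Let $D\neq A$ be a closed subset such that $A\setminus D$ is open in the special fiber and $\overline{\cW}$ is smooth over $\Ob$ along $A\setminus D$.

Let $x$ be a lift of a class $u\in H^{w+1}(\overline{\cW},\Lambda)$. Then there is a lift $\overline{x}\in H^{w+1}_D(A,\Lambda)$ of $u\vert_A$ with the following property. If all residues of $x$ with center at a point $t\in A$ vanish, then so do all residues of $\overline{x}$ with center $t$.
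\end{lem}

\begin{proof}
We put $T:=\overline{\cW}$. The open subscheme $T^\circ:=W\cup(A\setminus D)$ of $T$ is smooth over $\Ob$. By the smooth base change theorem, the open immersion $j\colon W\to T^\circ$ satisfies
\begin{equation}\label{equation:acyclic}
\Lambda\cong Rj_*\Lambda.
\end{equation}
So $R\Gamma(T^\circ,\Lambda)\cong R\Gamma(W,\Lambda)$, and $x$ comes from a unique class $x^\circ\in H^{w+1}_{T\setminus T^\circ}(T,\Lambda)$. We define $\overline{x}$ as the restriction of $x^\circ$ to $A$.

Every test ring for $A$ with center $t$ is an extension of the strict Henselization of a valuation ring $R$ of $\kb(A)$ with center $t$. It therefore suffices to treat $R^{\sh}$. Let $\xi$ be the generic point of $A$. The local ring $\O_{T,\xi}$ is a valuation ring of rank one with fraction field $\Kb(W)$ and residue field $\kb(A)$. The inverse image $V_0\subset\O_{T,\xi}$ of $R$ is a valuation ring of $\Kb(W)$ with center $t$. We put $V:=V_0^{\sh}$. Let $\mathfrak p\subset V$ be the prime ideal above the kernel of $V_0\to R$. Then
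\[
V/\mathfrak p\cong R^{\sh}\qquad\text{and}\qquad V_{\mathfrak p}=V\otimes_{V_0}\O_{T,\xi}.
\]
The scheme $\Spec V_{\mathfrak p}$ is a limit of affine \'etale $T^\circ$-schemes, and the inverse image of $W$ in it is the generic point. By (\ref{equation:acyclic}), the map
\[
H^w(\Spec V_{\mathfrak p},\Lambda)\to H^w(\Frac V,\Lambda)
\]
is bijective. Let $z$ be the restriction of $x^\circ_{\Spec V}$ to $\Spec V_{\mathfrak p}$. At the generic point, $z$ restricts to $\res_V(x)=0$, so $z=0$. At the closed point, $z$ restricts to $\res_{R^{\sh}}(\overline{x})$.
\end{proof}

\section{Completely split divisors}\label{Section:divisors}

All varieties in this section are defined over $\kb$.

\subsection{Construction of the divisors}

\begin{prop}\label{Proposition:split}
Let $A$ be an abelian variety of dimension $w\geq 1$, let $e\geq 0$, and let $L$ be an ample line bundle on $P:=A\times\P^e$. Let $\Sigma\subset A(\kb)$ be a finite set, which is empty if $e=0$. For infinitely many $m>0$, there is a nonzero section $s\in H^0(P,L^m)$ whose zero scheme $D$ has the following properties.
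\begin{enumerate}
\item For every point $z\in D$, closed or not, the pull-back map
\[
H^1(A,\Lambda)\to H^1(\kappa(z),\Lambda)
\]
to the residue field of $z$ is zero, for every quotient $\Lambda$ of $\Z/n\Z$.
\item For every $t\in\Sigma$, the restriction of $s$ to $\{t\}\times\P^e$ has a zero at which its differential is nonzero.
\end{enumerate}
\end{prop}

\begin{proof}
We put $N:=w+e$ and $\Gamma:=A[n^{N+1}]$. Multiplication by $n^{N+1}$ on the first factor is an \'etale Galois covering $\varphi\colon P\to P$ with group $\Gamma$. Let $m'$ be a large integer. For $\theta\in H^0(P,\varphi^*L^{m'})$, the product $\prod_{\gamma\in\Gamma}\gamma^*\theta$ descends to a section $s$ of $L^{m}$, where $m=m'\cdot\sharp\Gamma$. We show that a general $\theta$ gives the required section.

(1) Let $\gamma_0,\dots,\gamma_N\in\Gamma$ be distinct. For every $z\in P(\kb)$, the points $\gamma_0z,\dots,\gamma_Nz$ are distinct. Since $m'$ is large, vanishing at them imposes $N+1$ independent conditions on $\theta$. As $\dim P=N$, the sections $\gamma_0^*\theta,\dots,\gamma_N^*\theta$ have no common zero for general $\theta$. Thus a general $\theta$ vanishes at no more than $N$ points of each geometric fiber of $\varphi$.

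Let $z\in D$. The absolute Galois group of $\kappa(z)$ acts on the geometric fiber of $\varphi$ over $z$ through a subgroup $H\subset\Gamma$, and $H$ acts freely. The zeros of $\theta$ in this fiber form a nonempty $H$-stable subset. Hence $\sharp H\leq N$. Every prime factor of $\sharp H$ divides $n$, so $\sharp H$ divides $n^N$, and
\[
H\subset A[n^N]=n\Gamma.
\]
Every homomorphism $\pi_1(A)\to\Lambda$ factors through $\Gamma/n\Gamma$. It is therefore trivial on the Galois group of $\kappa(z)$.

(2) Fix $t\in\Sigma$. Among the forms of a given degree on $\P^e$, those having a zero with nonzero differential form an open subset. So the condition is open on $\theta$, and we need only find one $\theta$ which satisfies it. Choose a closed point $z\in\{t\}\times\P^e$. Since $m'$ is large, we can prescribe the first order jets of $\theta$ along $\varphi^{-1}(z)$. We ask that $\theta$ vanish at exactly one point of this fiber, with nonzero differential in the direction of $\P^e$. Then $z$ is the required zero of $s$.
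\end{proof}

\subsection{A reciprocity law}

\begin{prop}\label{Proposition:reciprocity}
Let $A$ be a smooth connected projective variety of dimension $w\geq 1$, and let $D\subset A$ be a divisor. There is a finite set $\Sigma\subset A(\kb)$, independent of $\Lambda$, with the following property. Let $b_1,\dots,b_{w-1}\in H^1(A,\Lambda)$ be classes which vanish at every point of $D$. Let $u\in H^{w+1}(A,\Lambda)$ be a class having a lift to $D$ all of whose residues with center in $\Sigma$ vanish. Then
\[
u\cup b_1\cup\cdots\cup b_{w-1}=0.
\]
\end{prop}

\begin{proof}
Let $g\colon A'\to A$ be as in Theorem \ref{Theorem:alteration} (1), and let $i\colon D'\to A'$ be the inclusion of the reduced inverse image of $D$. The set $Q:=D'^{(w-1)}$ of points lying on $w$ components of $D'$ is finite. We put $\Sigma:=g(Q)$. Let $x\in H^{w+1}_{D'}(A',\Lambda)$ be the pull-back of the given lift.

\textit{Step 1.} We claim that $x_S=0$ for the strict localization $S$ of $A'$ at any point of $Q$.

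Let $t_1,\dots,t_w$ be local equations of the components of $D'$ at this point. The group $H^w(S\setminus S_{D'},\Lambda)$ is free of rank one, and is generated by the cup product of the Kummer classes of $t_1,\dots,t_w$. The same is true of $H^w(F,\Lambda)$ for the iterated Laurent series field
\[
F:=\kb((t_1))\cdots((t_w)).
\]
So the restriction map between these groups is bijective. The valuation ring $V\subset F$ of rank $w$ is strictly Henselian and dominates $\kb[[t_1,\dots,t_w]]$. It is thus a test ring for $A$ with center in $\Sigma$. The restriction of $x_S$ to $F$ is the residue at $V$ of the given lift, which is zero. This proves the claim.

\textit{Step 2.} We put $v:=g^*(b_1\cup\cdots\cup b_{w-1})$, and regard $x$ as a morphism $\Lambda_{D'}\to Ri^!\Lambda[w+1]$. By Lemma \ref{Lemma:topological}, we have $v\vert_{D'}=\varepsilon(c)$ for some $c\in H^0(Q,\Lambda)$. Up to sign, the product $x\cup v\in H^{2w}_{D'}(A',\Lambda)$ is therefore the composition
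\[
\Lambda_{D'}\overset{c}{\to}\Lambda_Q\overset{\varepsilon}{\to}\Lambda_{D'}[w-1]\overset{x}{\to}Ri^!\Lambda[2w].
\]
By excision, a morphism with source $\Lambda_Q$ is determined by its restrictions to the strict localizations at the points of $Q$. On these, $x$ is zero by Step 1. Hence $x\circ\varepsilon=0$ and $x\cup v=0$. Forgetting supports, we get $g^*(u\cup b_1\cup\cdots\cup b_{w-1})=0$. The degree of $g$ is invertible in $\Lambda$, so $g^*$ is injective on $H^{2w}(A,\Lambda)$.
\end{proof}

\section{Proofs of Theorem \ref{Theorem:main} and Theorem \ref{Theorem:integral}}\label{Section:proofs}

Any finite collection of sections over $\kb$ is defined over a finite extension of $k$. In the constructions below, we replace $K$ by the corresponding unramified extension without further comment. Let $\varpi$ be a uniformizer of $\O$.

\subsection{Construction of the example}\label{Subsection:construction}

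We put $w:=d-1$. Let $\cA$ be the $w$-th power of an elliptic curve over $\O$, and let $\cL$ be an ample line bundle on $\cA$. We write $A:=\cA_{\kb}$.

\textit{The cyclic covering.}
We apply Proposition \ref{Proposition:split} with $e=0$. It gives a section $s_0$ of $\cL^m$ on $A$, with zero divisor $D\subset A$. We take $m$ so large that $\cL^m$ is very ample and $s_0$ lifts to a section $\widetilde{s}_0$ on $\cA$. The coset $\widetilde{s}_0^{\,n}+\varpi H^0(\cA,\cL^{mn})$ is Zariski dense in $H^0(\cA_K,\cL^{mn})$. By Bertini's theorem, it contains a section $\beta$ whose zero divisor $B\subset\cA_{\Kb}$ is smooth. Let
\[
q\colon\cW\to\cA
\]
be the finite flat covering defined by $z^n=\beta$ in the total space of $\cL^m$.

The geometric generic fiber $W$ is smooth. It is connected because $q$ is totally ramified along $B\neq\emptyset$. The geometric special fiber is given by $z^n=s_0^n$. We identify $A$ with its component $z=s_0$. The morphism $q$ is \'etale over $A\setminus D$, so the triple $(\cW,A,D)$ satisfies the assumptions of Lemma \ref{Lemma:component}.

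\begin{lem}\label{Lemma:dies}
The map $q^*\colon H^{w+1}(\cA_{\Kb},\Lambda)\to H^{w+1}(W,\Lambda)$ is zero.
\end{lem}

\begin{proof}
The complement of $B$ is affine of dimension $w$. By Artin's vanishing theorem and purity, every class of degree $w+1$ is the Gysin image of a class $\gamma\in H^{w-1}(B,\Lambda)$. We have $q^*B=nB'$ for a smooth divisor $B'\cong B$ of $W$. Hence the pull-back of our class is $n$ times the Gysin image of $\gamma\vert_{B'}$.
\end{proof}

\textit{The hypersurface.}
Let $\Sigma\subset A(\kb)$ be the finite set attached to $(A,D)$ by Proposition \ref{Proposition:reciprocity}. We apply Proposition \ref{Proposition:split} again, now with $e=2$, with this set $\Sigma$, and with the line bundle $\cL\boxtimes\O(1)$. It gives a section $s_1$ of a power of this line bundle, with zero divisor $D_1\subset A\times\P^2$. We take the power so large that $s_1$ lifts to $\cA\times\P^2$ and that the pull-back of the line bundle to $\cW\times\P^2$ is very ample.

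As before, Bertini's theorem provides a section on $\cW\times\P^2$ which is congruent to the pull-back of $s_1$ modulo $\varpi$ and whose zero divisor
\[
X\subset W\times\P^2_{\Kb}
\]
is smooth. The divisor $X$ is ample of dimension $w+1=d$, and hence it is connected. Let $\cX\subset\cW\times\P^2$ be the closure of the generic fiber of the zero scheme, and let $\pi\colon\cX\to\cW$ be the projection. We record two properties of $\cX$.
\begin{enumerate}
\item[(a)] The geometric special fiber of $\cX$ maps into $D_1$.
\item[(b)] For every $t\in\Sigma\subset A\subset\overline{\cW}$, the morphism $\pi\colon\overline{\cX}\to\overline{\cW}$ is smooth at some point above $t$.
\end{enumerate}
For (b), Proposition \ref{Proposition:split} (2) and the Jacobian criterion show that the zero scheme is smooth over $\overline{\cW}$ at some point above $t$. It is then flat over $\Ob$ near this point, and so agrees there with $\overline{\cX}$.

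\textit{The alteration.}
Finally we enlarge $K$ and choose an alteration
\[
f\colon\cX'\to\cX
\]
as in Theorem \ref{Theorem:alteration} (2). Its degree $\delta$ is prime to $n$. Let $X'$ and $Y'$ be the geometric generic and special fibers of $\cX'$. None of the choices above depends on $\Lambda$.

\subsection{Proof of Theorem \ref{Theorem:main}}

\begin{proof}[\bf Proof of Theorem \ref{Theorem:main}]
We show that $\cX'$ has the required property. Choose a basis
\[
a_1,\dots,a_{w+1},b_1,\dots,b_{w-1}
\]
of the free $\Lambda$-module $H^1(\overline{\cA},\Lambda)=H^1(A,\Lambda)$ of rank $2w$. We put
\[
u:=a_1\cup\cdots\cup a_{w+1},\qquad v:=b_1\cup\cdots\cup b_{w-1}.
\]
Then $u\cup v$ generates $H^{2w}(A,\Lambda)\cong\Lambda$. The pull-backs of $u$ to $\overline{\cW}$, $\overline{\cX}$, and $\overline{\cX'}$ are also denoted by $u$. By Lemma \ref{Lemma:dies}, they vanish on $W$, $X$, and $X'$.

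\textit{Step 1.} We define an element in the image of $d_{2d-1}$.

By (a) and Proposition \ref{Proposition:split} (1), the classes $a_1,\dots,a_d$ vanish at every point of $Y'$. By Lemma \ref{Lemma:topological}, we have $u=\varepsilon(c)$ on $Y'$ for some $c\in H^0(Y'^{(d)},\Lambda)$. By Proposition \ref{Proposition:criterion} (1), the class $[c]\in E^{d,0}_{2d-1}$ lies in the image of $d_{2d-1}$.

Let $\lambda\in\Lambda$ be an element with $\lambda[c]=0$. It remains to prove that $\lambda=0$.

\textit{Step 2.} We pass from $\cX'$ to $\cX$.

By Proposition \ref{Proposition:criterion} (2), the class $\lambda u$ has a locally trivial lift on $\overline{\cX'}$. By Lemma \ref{Lemma:trace}, the class $\delta\lambda u$ has a lift $x$ on $\overline{\cX}$ all of whose residues vanish.

\textit{Step 3.} We pass from $\cX$ to $\cW$.

Choose any lift $x_0$ of $\delta\lambda u$ on $\overline{\cW}$. Then $x=\pi^*x_0+\partial y$ for some $y\in H^w(X,\Lambda)$. Since $w<\dim X$, the weak Lefschetz theorem shows that $y$ extends to $W\times\P^2$. We can therefore write
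\[
y=\pi^*y_0+h\cup y_1,
\]
where $y_0\in H^w(W,\Lambda)$, $y_1\in H^{w-2}(X,\Lambda)$, and $h$ is the hyperplane class of $\P^2$. The class $x_1:=x_0+\partial y_0$ is a lift of $\delta\lambda u$ on $\overline{\cW}$, and
\[
\pi^*x_1=x-\partial(h\cup y_1).
\]
As $h$ vanishes at the generic point of $X$, all residues of $\pi^*x_1$ vanish. By (b) and Lemma \ref{Lemma:smooth}, all residues of $x_1$ with center in $\Sigma$ vanish.

\textit{Step 4.} We pass from $\cW$ to $A$.

By Lemma \ref{Lemma:component}, the class $\delta\lambda u\in H^{w+1}(A,\Lambda)$ has a lift to $D$ all of whose residues with center in $\Sigma$ vanish. The classes $b_1,\dots,b_{w-1}$ vanish at every point of $D$ by the choice of $s_0$. Proposition \ref{Proposition:reciprocity} now gives
\[
\delta\lambda\,(u\cup v)=0.
\]
Since $\delta$ is invertible in $\Lambda$ and $u\cup v$ is a generator, we conclude that $\lambda=0$.

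The last assertion of the theorem follows by taking $\Lambda=\F_\ell$ and using Lemma \ref{Lemma:shape}.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem:integral}}

For integral coefficients we use the same kind of hypersurface, without the cyclic covering.

\begin{proof}[\bf Proof of Theorem \ref{Theorem:integral}]
Let $\cA$ be an elliptic curve over $\O$. We apply Proposition \ref{Proposition:split} with $e=d$ and $\Sigma=\emptyset$. As in Section \ref{Subsection:construction}, we lift the resulting divisor to an ample divisor $\cX\subset\cA\times\P^d$ with smooth geometric generic fiber $X$. Let $f\colon\cX'\to\cX$ be an alteration as in Theorem \ref{Theorem:alteration} (2), of degree $\delta$. Let $X'$ and $Y'$ be the geometric fibers of $\cX'$, and put $\Delta:=\Delta(Y')$. Let $\ell$ be a prime dividing $n$. Since $d\geq 2$, the weak Lefschetz theorem gives
\[
H^1(\overline{\cA},\Z_\ell)\cong H^1(X,\Z_\ell),
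\]
and likewise with $\F_\ell$-coefficients.

\textit{Step 1.} We claim that the composition
\[
H^1(\Delta,\Z_\ell)\to H^1(X',\Z_\ell)\overset{f_*}{\to}H^1(X,\Z_\ell)
\]
is zero.

Let $t\in H^1(\Delta,\Z_\ell)$ and $b\in H^1(\overline{\cA},\Z_\ell)$, and let $h$ be the class of an ample line bundle on $\cA\times\P^d$. The class $\kappa(t)$ vanishes on every component of $Y'$. A class of degree $2d$ on $Y'$ is determined by its restrictions to the components. Hence $\kappa(t)\cup b\cup h^{d-1}$ is zero on $Y'$, and therefore on $X'$. By the projection formula, $f_*\kappa(t)\cup b\cup h^{d-1}=0$ on $X$ for all $b$. By the hard Lefschetz theorem \cite[Th\'eor\`eme 4.1.1]{Deligne} and Poincar\'e duality, $f_*\kappa(t)$ is a torsion class. It is zero because $H^1(X,\Z_\ell)$ is torsion-free.

\textit{Step 2.} Choose a class $a\in H^1(\overline{\cA},\Z_\ell)$ which is not divisible by $\ell$. Its reduction modulo $\ell$ vanishes at every point of $Y'$. As in the proof of Lemma \ref{Lemma:topological}, this reduction equals $\kappa(\alpha)$ for some $\alpha\in H^1(\Delta,\F_\ell)$.

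If $\alpha$ lifted to $H^1(\Delta,\Z_\ell)$, then applying $f_*$ and using Step 1 would give $\delta a=0$ in $H^1(X,\F_\ell)$. This is false. So the Bockstein image of $\alpha$ is a nonzero element of
\[
H^2(\Delta,\Z_\ell)=E_2^{2,0}.
\]
Its image in $H^2(X',\Z_\ell)$ is the Bockstein image of the reduction of the integral class $a$, and hence is zero. The edge map $E_2^{2,0}\to H^2(X',\Z_\ell)$ is therefore not injective, and the spectral sequence does not degenerate at $E_2$.
\end{proof}

\end{document}
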